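\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nq}[1]{\left\|#1\right\|_{[q]}}
\newcommand{\nn}[1]{\left\|#1\right\|_{\star}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Switching Without Logarithmic Loss:\\ Tight Graph Matrix Norm Bounds on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
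\maketitle

\begin{abstract}
We give tight norm bounds for graph matrices on uniformly random $d$-regular graphs. Xu (CCC 2025) showed that the separator bound for \ER{} graphs remains valid on regular graphs of degree $\log^{10}n\ll d=o(n)$, up to polylogarithmic factors and a factor $\sqrt n$ for each floating tree in the shape. We prove a direct comparison for every $1\le d\le n/2$: apart from the factor for floating trees, the trace-moment norm of a graph matrix on the regular graph is at most a constant times its value on $G(n,d/n)$.

We also prove matching lower bounds. On a regular graph, every graph matrix is an explicit combination of shapes with no middle vertex of degree less than two, and we show that these terms cannot cancel. This determines the logarithmic-order trace-moment norm of every fixed shape up to polylogarithmic factors when $d$ exceeds a constant. When $d\ge C\log n$, it identifies that norm up to a constant factor with the largest \ER{} norm of a term. For linear degree, together with a recent theorem for independent signs, it gives the expected spectral norm up to a constant factor.
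\end{abstract}

\section{Introduction}

The random $d$-regular graph $G_d(n)$ and the \ER{} graph $G(n,d/n)$ behave alike in many ways, and one would like to reuse an average-case analysis of one model on the other. Sandwich couplings \cite{KV04} serve this purpose for monotone properties. Spectral arguments are harder to move. They depend on cancellations in matrices whose entries are polynomials in the edges, and the degree constraints can both create and destroy such cancellations.

Graph matrices are the standard basis for these matrices, and their norms drive many Sum-of-Squares lower bounds \cite{BHK19,JPRTX,KPX24}. Xu \cite{Xu25} gave the first norm bounds for general graph matrices on $G_d(n)$. He showed that the \ER{} upper bound survives, with an extra $\sqrt n$ for each tree component of the shape that is disconnected from the boundary. His theorem needs $\log^{10}n\ll d=o(n)$ and moment order $q<d^{1/10}$, it loses powers of $q$, and it comes without a matching lower bound. Constant degree is left there for future work. In this paper we remove the restrictions involving $d$ and the loss in $q$, and we find the true order of the norm, which for some shapes is polynomially smaller than his bound.

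\paragraph{Previous Works for Graph Matrix Norm Bounds}
For $G(n,1/2)$, Ahn, Medarametla and Potechin \cite{AMP20} showed that the minimum vertex separator determines the norm up to polylogarithmic factors. Sparse versions appear in \cite{JPRTX,RT23,KPX24}, and a treatment through matrix chaos inequalities in \cite{BLNvH25}. Recently H.~Xu, Fu, Qiao and Tao \cite{XFQT26} found the exact power of $\log n$ for every fixed shape in the dense model. All of these works assume independent inputs. To our knowledge, \cite{Xu25} is the only earlier bound for general shapes on regular graphs.

\paragraph{Works for Polynomials of Random Regular Graphs}
The proof in \cite{Xu25} rests on Sarid's estimate for products of centered edge variables along a walk \cite{Sar22}. That estimate is the source of the restriction $q<d^{1/10}$, and it loses a power of $q$ when the walk revisits a vertex. Sah and Sawhney \cite{SS22} estimated such products for at most $\sqrt{\log n}$ edges when $d\ge n/\log n$. They also observed that regularity eliminates vertices of degree one from scalar graph statistics; our normal form is the matrix version of their observation. Yu \cite{Yu26} analyzes low-degree polynomial tests at constant degree through cycle counts.

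\paragraph{The Distribution $G_d(n)$ and Switchings}
We work with the uniform distribution on simple $d$-regular graphs on $[n]$, and we access it through switchings \cite{MW90,CGJ18}. The exact switching identity that we start from is used for resolvents in \cite{BHKY20}. The idea of extracting independent signs from disjoint switchings appears in Cook's work on singularity \cite{Coo17}. What we add is a moment estimate whose losses depend only on local degrees, its use to dominate regular graphs by independent arrays, and a system of switchings that isolates one shape.

\subsection{Informal Statement of Our Results}

We measure a random matrix by $\nq{M}=(\E\Tr (MM^\top)^q)^{1/2q}$, the quantity bounded in \cite{Xu25}. For $q\approx\log n$ it bounds the spectral norm with high probability.

\begin{theorem}[Informal version of Theorem~\ref{thm:upper}]
For every fixed shape, every $1\le d\le n/2$ and every $q\le n^{c}$, the norm on $G_d(n)$ is at most a constant times the norm on $G(n,d/n)$, times $\sqrt n$ for each floating tree.
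\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:tight}]
Rewrite a graph matrix, using regularity, as a combination of shapes whose middle vertices all have degree at least two. Its norm on $G_d(n)$ has the order of the largest \ER{} norm of a term. This holds up to constant factors when $d\ge Cq$, and up to polylogarithmic factors when $d\ge C$ and $q\approx\log n$.
\end{theorem}

\section{Graph Matrix Norm Bounds for Random Regular Graphs}

Throughout, $1\le d\le n/2$, $nd$ is even, and $n$ is sufficiently large. We put
\[
p=d/n,\qquad \rho=p/(1-p),\qquad G\sim G_d(n),\qquad G'\sim G(n,p).
\]
Note that $p\le\rho\le\min(2p,1)$. The letters $C,c$ denote positive absolute constants that may change from line to line, and subscripts indicate further dependence.

\subsection{Preliminaries of Graph Matrices}

Let $A_e$ be the indicator that the pair $e$ is an edge of the input graph. In both models we use the character $\chi_e=(A_e-p)/\sqrt{p(1-p)}$, which takes the values $\rho^{-1/2}$ and $-\rho^{1/2}$.

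\begin{definition}[Shape and graph matrix]
A \emph{shape} $\tau$ is a simple graph $(V(\tau),E(\tau))$ with two boundaries $U_\tau,V_\tau$. Each is an ordered tuple of distinct vertices; they may overlap or be empty. The other vertices are \emph{middle} vertices. The \emph{size} of $\tau$ is $|V(\tau)|+|E(\tau)|$. Isomorphisms of shapes must preserve both tuples. The \emph{graph matrix} of $\tau$ has entries
\[
M_\tau[\mathbf i,\mathbf j]=\sum_{\substack{\psi:V(\tau)\to[n]\text{ injective}\\ \psi(U_\tau)=\mathbf i,\ \psi(V_\tau)=\mathbf j}}\ \prod_{uv\in E(\tau)}\chi_{\psi(u)\psi(v)}.
\]
\end{definition}

\begin{definition}[Floating components and reduced shapes]
A component of $\tau$ is \emph{floating} if it has an edge and no boundary vertex. Let $t(\tau)$ be the number of floating components that are trees, and let $I(\tau)$ be the set of middle vertices of degree zero. A shape is \emph{reduced} if every middle vertex has degree at least two. In that case $t(\tau)=0$ and $I(\tau)=\emptyset$.
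\end{definition}

\begin{definition}[Separator bound]
A set $S\subseteq V(\tau)$ is a \emph{separator} if it meets every path from $U_\tau$ to $V_\tau$, including paths of length zero. Writing $E(S)$ for the set of edges inside $S$, put
\[
B(\tau)=\max_{S\text{ separator}}\ \sqrt n^{\,|V(\tau)\setminus S|+|I(\tau)|}\;p^{-|E(S)|/2}.
\]
Let $s_*$ be the minimum size of a separator. Let $a_*$ be the maximum, over separators $S$ of that size, of the number of components of $\tau-S$ that have a neighbor in $S$ and contain no boundary vertex. When $I(\tau)=\emptyset$, put $\Gamma(\tau)=n^{(|V(\tau)|-s_*)/2}(\log n)^{a_*/2}$.
\end{definition}

\subsection{Main Theorems}

\begin{theorem}[Upper bound at every degree]\label{thm:upper}
Let $\tau$ have size at most $k$, where $k,q\ge1$ are integers with $kq\le n^{1/300}$. For all $n$ larger than an absolute constant and all $1\le d\le n/2$,
\begin{align}
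\nq{M_\tau(G)}&\le (Ck)^{2k}\,\sqrt n^{\,t(\tau)}\,\nq{M_\tau(G')},\label{eq:main1}\\
\nq{M_\tau(G)}&\le (Ck)^{k}\,q^{|V(\tau)|}\,n^{|U_\tau|/2q}\,\sqrt n^{\,t(\tau)}\,B(\tau).\label{eq:main2}
\end{align}
\end{theorem}

For $q\ge\log n$, Markov's inequality gives $\|M\|\le e\nq M$ with probability at least $1-n^{-2}$. Thus \eqref{eq:main2} extends the bound $\widetilde O(\sqrt n^{\,t(\tau)}B(\tau))$ of \cite{Xu25} to all degrees. Inequality \eqref{eq:main1} says more: since its constant does not depend on $q$, any sharper estimate for the \ER{} trace moment transfers intact.

To find the true order, we first use the degree constraints. Let $\kappa=\rho^{-1/2}-\rho^{1/2}$. On every $d$-regular graph,
\begin{equation}\label{eq:relations}
\chi_e^2=1+\kappa\chi_e,\qquad \sum_{j\ne i}\chi_{ij}=\sqrt\rho .
\end{equation}

\begin{proposition}[Normal form]\label{prop:normal}
For every shape $\tau$ there is an identity $M_\tau=\sum_\sigma\lambda_\sigma M_\sigma$, valid on all $d$-regular graphs on $[n]$. The shapes $\sigma$ are reduced, pairwise non-isomorphic and of size at most that of $\tau$. The coefficients are explicit integer polynomials in $n,\sqrt\rho,\kappa$.
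\end{proposition}
\begin{proof}
Let $\ell$ be a middle vertex of degree at most one, and let $\tau'=\tau-\ell$. If $\ell$ has degree zero, then $M_\tau=(n-|V(\tau')|)M_{\tau'}$. Otherwise let $u$ be its neighbor. Summing over the label of $\ell$ with \eqref{eq:relations} gives
\[
M_\tau=\bigl(\sqrt\rho-\kappa\deg_{\tau'}(u)\bigr)M_{\tau'}-\sum_{w:\,uw\in E(\tau')}M_{\tau'-uw}-\sum_{w\ne u:\,uw\notin E(\tau')}M_{\tau'+uw},
\]
where $w$ ranges over $V(\tau')$. Each shape on the right has fewer vertices than $\tau$ and no more edges. Iterate and collect isomorphic terms.
\end{proof}

\begin{theorem}[Tight bounds]\label{thm:tight}
Fix $k$. Let $M=\sum_\sigma\lambda_\sigma M_\sigma(G)$, where the $\sigma$ are pairwise non-isomorphic reduced shapes of size at most $k$, all with the same pair of boundary lengths. The real coefficients may depend on $n$ and $d$. Let $kq\le n^{1/300}$ and let $n$ be large.
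\begin{enumerate}
\item[(a)] If $d\ge 8kq$, then $\nq M=\Theta_k\bigl(\max_\sigma|\lambda_\sigma|\nq{M_\sigma(G')}\bigr)$.
\item[(b)] If $d\ge8k$ and $q\ge\log n$, then $\nq M$ is within a factor $q^{C_k}$ of $\max_\sigma|\lambda_\sigma|B(\sigma)$.
\item[(c)] If $d\ge\eps n$ for a fixed $\eps>0$, then $\E\|M\|=\Theta_{k,\eps}\bigl(\max_\sigma|\lambda_\sigma|\,\Gamma(\sigma)\bigr)$.
\end{enumerate}
By Proposition~\ref{prop:normal}, this applies to $M=M_\tau(G)$ for every shape $\tau$ of size at most $k$.
\end{theorem}

Part (c) uses the theorem of \cite{XFQT26}, stated below as Fact~\ref{fact:signs}. Everything else is proved here from standard inequalities.

\begin{example}
Take a tree with empty boundaries. By \eqref{eq:relations}, the scalar $M_\tau(G)$ equals
\[
n\sqrt\rho\quad\text{(one edge)},\qquad -n(n-2\rho)\quad\text{(path with two edges)},
\]
and it equals $(2+o(1))n^2\sqrt{n/d}$ for the star with three edges when $d=o(n)$. The \ER{} standard deviations have order $n$, $n^{3/2}$ and $n^2$. So the factor $\sqrt n$ in Theorem~\ref{thm:upper} is necessary for the second tree, is absent for the first, and should be $\sqrt{n/d}$ for the third. The separator bound can also be far from the truth without floating components. One edge from $u$ to a middle vertex, with $U_\tau=V_\tau=(u)$, gives $\sqrt\rho$ times the identity, while $B(\tau)=\sqrt n$.
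\end{example}

\begin{remark}
Part (a) needs some condition relating $d$ to $q$. For constant $d$, the centered adjacency matrix $\chi(G)$ has norm $O_d(\sqrt n)$, whereas $G'$ has vertices of unbounded degree. The lower bounds in (a) and (b) concern moments. In sparse graphs these can be driven by rare subgraphs, so we do not claim that they hold with high probability. We have not optimized the exponent $1/300$ or the dependence on $k$.
\end{remark}

\subsection{Trace Moment Method and the Typed Model}

We compare both random graphs with one model built from independent arrays.

\begin{definition}[Typed matrix]
Give each $u\in V(\tau)$ a label set $L_u\subseteq[n]$, and each edge $f=uv$ a real array $X^f$ indexed by $L_u\times L_v$. Define $M_\tau[X]$ like $M_\tau$, except that the sum runs over all $\psi$ with $\psi(u)\in L_u$ for every $u$, and the edge $f=uv$ contributes $X^f_{\psi(u)\psi(v)}$. Label sets equal $[n]$ unless stated otherwise. For pairwise disjoint label sets, $M_\tau[\chi(G)]$ is the typed matrix whose arrays are the corresponding blocks of $\chi(G)$.
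\end{definition}

The typed matrix is linear in each array. As in \cite{AMP20}, put each element of $[n]$ into a uniformly random one of the sets $L_u$. With $v=|V(\tau)|$, and padding with zeros, we get
\begin{equation}\label{eq:color}
M_\tau(G)=v^v\,\E_L\,M_\tau[\chi(G)],
\end{equation}
and likewise for $G'$. Since $\nq\cdot$ is a norm on random matrices, it suffices to bound typed matrices. For the same reason, conditional expectation does not increase $\nq\cdot$; we refer to this as Jensen's inequality.

\begin{definition}[Walks and patterns]
A \emph{walk} $P$ is a cyclic sequence $\psi_1,\dots,\psi_{2q}$ of maps as above such that $\psi_r$ and $\psi_{r+1}$ agree on $V_\tau$ for odd $r$ and on $U_\tau$ for even $r$. Labels of different shape vertices are regarded as different. The \emph{edges} of $P$ are the array entries that it uses. We write $E(P)$ for their set, $m_e$ for the multiplicity of $e$, and $X_P=\prod_eX_e^{m_e}$. The walk is \emph{even} if all $m_e$ are even. Its \emph{pattern} records, for each $u$, which of $\psi_1(u),\dots,\psi_{2q}(u)$ coincide.
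\end{definition}

With this notation $\Tr(M_\tau[X]M_\tau[X]^\top)^q=\sum_PX_P$. Let $Z$ have independent entries that equal $\pm p^{-1/2}$ with probability $p/2$ each and $0$ otherwise. Our reference quantity is $N_q(\tau)=\nq{M_\tau[Z]}$, so
\begin{equation}\label{eq:N}
N_q(\tau)^{2q}=\sum_{P\text{ even}}\ \prod_{e\in E(P)}p^{1-m_e/2}.
\end{equation}
A pattern with $\ell$ distinct labels has $\ell\le2q|V(\tau)|$ and is realized by at most $n^\ell$ walks. In the rest of this section, $\tau,k,q$ are as in Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:iid}
\begin{enumerate}
\item[(i)] Suppose that all entries of $X$ are independent and centered, with $\E X_e^m\le C_0^mp^{1-m/2}$ for even $m\ge2$. Then $\nq{M_\tau[X]}\le(2C_0)^{|E(\tau)|}N_q(\tau)$ for any label sets.
\item[(ii)] $(2k)^{-k}N_q(\tau)\le\nq{M_\tau(G')}\le(Ck)^kN_q(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Jensen's inequality lets us replace $X$ by $X-\widetilde X$, where $\widetilde X$ is an independent copy. Then only even walks contribute, and we compare with \eqref{eq:N} term by term. The upper bound in (ii) follows from (i) and \eqref{eq:color}.

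For the lower bound, all moments of $\chi_e(G')$ are nonnegative because $p\le1/2$, and the even ones are at least $2^{-m/2}p^{1-m/2}$. In the trace expansion of $M_\tau(G')$, keep only the even walks with labels in fixed disjoint sets $L_u$ of size $\lfloor n/k\rfloor$. Each pattern with $\ell$ labels still has at least $(n/2k)^\ell$ realizations.
\end{proof}

\subsection{Bounding Walk Value: a Recursion from Switchings}

Put $a_e=A_e/p$ and $y_e=a_e-1$, so that $\chi_e=\sqrt\rho\,y_e$. A \emph{state} is a pair $(R,H)$ of disjoint sets of pairs from $[n]$, and its \emph{size} is $|R|+|H|$. Let $D_i$ be the degree of $i$ in $R\cup H$, let $K=30000$, and define
\[
\mu(R,H)=\E\prod_{e\in R}a_e(G)\prod_{e\in H}y_e(G),\qquad
\theta_{ij}=K\sqrt{\frac{D_i+D_j}{d}},\qquad
w(R,H)=10^{|R|}\prod_{e\in H}\theta_e .
\]
The main estimate is the following. Its point is that an edge pays only for the degrees of its own endpoints, and not for the size of the state.

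\begin{theorem}[Mixed moments]\label{thm:moments}
Every state of size at most $n^{1/200}$ satisfies $|\mu(R,H)|\le w(R,H)$.
\end{theorem}

Let $\Phi_s$ be the maximum of $|\mu|/w$ over states of size at most $s$. We bound $\Phi_s$ by a small multiple of $\Phi_{s+2}$, and stop the recursion with a crude estimate proved in Appendix~\ref{app}.

\begin{lemma}[Crude bounds]\label{lem:crude}
If $|R|\le n^{1/20}$, then $\mu(R,\emptyset)\le10^{|R|}$. If $s\le n^{1/20}$, then $\Phi_s\le n^{0.49s}$.
\end{lemma}

We first note that the weights are stable. Modify a state by deleting pairs, moving pairs from $H$ to $R$, and adding at most three pairs to $H$. If $\delta_i$ pairs are added at $i$, then the factor $\theta_{ij}$ of a pair that stays in $H$ is multiplied by at most $\exp(\delta_i/2D_i+\delta_j/2D_j)$. Since $\sum_i\delta_i\le6$, the product of these factors grows by at most $e^3$. It does not grow if nothing is added.

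\begin{lemma}[Removing a leaf]\label{lem:leaf}
Let $1\le s\le n^{1/20}$, and let $(R,H)$ have size at most $s+1$. Suppose $ix\in H$, $D_x=1$ and $D_i\le d$. Then
\[
\frac{|\mu(R,H)|}{w(R,H)}\le\frac3K\,\Phi_s+\frac{Cs^{3/2}}n\,\Phi_{s+1}.
\]
\end{lemma}
\begin{proof}
Write $w=w(R,H)$ and $H_0=H-ix$, and let $F$ be the product defining $\mu(R,H_0)$. Let $Q$ consist of $i$ and the vertices covered by $R\cup H_0$. Then $x\notin Q$ and $|Q|\le2s+1$. By symmetry, $\E Fy_{iz}=\mu(R,H)$ for every $z\notin Q$. Regularity gives $\sum_{z\ne i}y_{iz}=1$, so
\[
(n-|Q|)\,\mu(R,H)=\E F-\sum_{z\in Q\setminus\{i\}}\E Fy_{iz}.
\]
Each pair of $H$ at $i$ has $\theta\ge K\sqrt{D_i/d}$. There are three kinds of terms.
\begin{enumerate}
\item The term $\E F$ and the terms with $iz\in R$ number at most $D_i$. As $a_ey_e=(1/p-1)a_e$, each has absolute value at most $p^{-1}\Phi_sw/\theta_{ix}$.
\item At most $D_i$ terms have $iz\in H_0$. As $y_e^2=(1/p-2)a_e+1$, each has absolute value at most $11p^{-1}\Phi_sw/(\theta_{ix}\theta_{iz})$.
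\item The remaining terms equal $\mu(R,H_0+iz)$. By stability, each has absolute value at most $e^3\sqrt{s+1}\,\Phi_{s+1}w$.
\end{enumerate}
Divide by $(n-|Q|)w\ge nw/2$ and use $np=d$. The first two kinds contribute at most $\bigl(\frac2K\sqrt{D_i/d}+\frac{22}{K^2}\bigr)\Phi_s\le\frac3K\Phi_s$, and the third contributes at most $Cs^{3/2}\Phi_{s+1}/n$.
\end{proof}

The next identity replaces an arbitrary edge by terms that either have a leaf or carry a factor $\rho$.

\begin{lemma}[Switching identity]\label{lem:switch}
Let $i,j,x,z$ be distinct, and let $F$ be a function of $G$ that does not depend on the pairs $ij,xz,ix,jz$. Then
\begin{align*}
\E Fy_{ij}={}&\E F\bigl[y_{ix}+y_{jz}-y_{xz}+(1-\rho)(y_{ix}y_{jz}-y_{ij}y_{xz})\bigr]\\
&+\rho\,\E F\bigl[y_{ij}y_{xz}(y_{ix}+y_{jz})-y_{ix}y_{jz}(y_{ij}+y_{xz})\bigr].
\end{align*}
\end{lemma}
\begin{proof}
Replacing the edges $ij,xz$ by $ix,jz$ preserves degrees and is reversible. Hence
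\[
\E F\bigl[A_{ij}A_{xz}(1-A_{ix})(1-A_{jz})-(1-A_{ij})(1-A_{xz})A_{ix}A_{jz}\bigr]=0.
\]
Substitute $A_e=p(1+y_e)$ and $1-A_e=(1-p)(1-\rho y_e)$. Let $\alpha_1,\alpha_2$ be the sum and product of $y_{ij},y_{xz}$, and let $\beta_1,\beta_2$ be those of $y_{ix},y_{jz}$. The bracket becomes $p^2(1-p)^2(1+\rho)$ times
\[
\alpha_1-\beta_1+(1-\rho)(\alpha_2-\beta_2)+\rho(\alpha_1\beta_2-\alpha_2\beta_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $1\le s\le100n^{1/200}$, and take a state of size at most $s$ and weight $w$. If $H=\emptyset$, then $|\mu|\le w$ by Lemma~\ref{lem:crude}. Otherwise choose $ij\in H$.

If $\theta_{ij}\ge22$, write $y_{ij}=a_{ij}-1$. This gives $|\mu|\le11\Phi_sw/\theta_{ij}\le\Phi_sw/2$.

If $\theta_{ij}<22$, then $D_i+D_j\le d$. Apply Lemma~\ref{lem:switch} with $x,z$ not covered by $R\cup H$. In each resulting state, every pair among $ij,xz,ix,jz$ that occurs has $\theta$-factor at most $\sqrt2\,\theta_{ij}$, because $D_i+D_j\ge2$. By stability, a monomial of degree $r$ in the brackets gives a state of weight at most $e^3(\sqrt2\,\theta_{ij})^rw/\theta_{ij}$.

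The five monomials with $r\le2$ give states of size at most $s+1$ and weight at most $900w$. Each has a leaf at $x$ or $z$ to which Lemma~\ref{lem:leaf} applies. The four monomials with $r=3$ give states of size at most $s+2$, and their coefficient satisfies $\rho\theta_{ij}^2\le4K^2s/n$. Altogether,
\[
\frac{|\mu|}{w}\le\frac{5\cdot900\cdot3}{K}\Phi_s+\frac{Cs^{3/2}}n\Phi_{s+2}\le\frac12\Phi_s+\frac12n^{-0.99}\Phi_{s+2}.
\]
Maximizing over states and rearranging gives $\Phi_s\le\max(1,n^{-0.99}\Phi_{s+2})$. For $m\le n^{1/200}$, iterate this $49m$ times and apply Lemma~\ref{lem:crude}:
\[
\Phi_m\le\max\bigl(1,\ n^{-0.99\cdot49m}\,n^{0.49\cdot99m}\bigr)=1.\qedhere
\]
\end{proof}

Now let $P$ be a walk with pairwise disjoint label sets, and let $D_x$ be the degree of $x$ in $E(P)$. For $m\ge2$ we can write $\chi_e^m=\alpha+\beta a_e$ with $|\alpha|\le1\le p^{1-m/2}$ and $|\beta|\le2p^{1-m/2}$. Expand all repeated edges in this way and apply Theorem~\ref{thm:moments}. Since $\rho/d\le2/n$, we obtain
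\begin{equation}\label{eq:walk}
|\E\chi_P(G)|\le C^{q|E(\tau)|}\prod_{e:\,m_e\ge2}p^{1-m_e/2}\prod_{xz:\,m_{xz}=1}\sqrt{\frac{D_x+D_z}{n}}.
\end{equation}

\subsection{From Walk Value to Independent Arrays}

We do not count the walks in \eqref{eq:walk}. Instead we build independent arrays whose moments dominate it. Write $\tau-F$ for the shape obtained by deleting the edges in $F$ and keeping all vertices.

\begin{proposition}\label{prop:dominate}
For pairwise disjoint label sets,
\[
\nq{M_\tau[\chi(G)]}\le(Ck)^{|E(\tau)|}\max_{F\subseteq E(\tau)}n^{-|F|/2}N_q(\tau-F).
\]
\end{proposition}
\begin{proof}
Let $\xi=(\delta-p/2)/\sqrt p$, where $\delta$ is Bernoulli with mean $p/2$. Then $\E\xi=0$, and for every $m\ge2$, odd or even,
\[
\tfrac13(3/4)^mp^{1-m/2}\le\E\xi^m\le p^{1-m/2}.
\]
For each $f\in E(\tau)$ take three $n\times n$ arrays $X^f,X_1^f,X_2^f$, with all entries independent copies of $\xi$. With $J$ the all-ones matrix, put
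\[
Y^f=X^f+\frac{X_1^fJ}{n}+\frac{JX_2^f}{n}+\frac J{\sqrt n},\qquad\text{that is,}\qquad Y^f_{xz}=X^f_{xz}+\frac{g_{f,x}+g_{f,z}+1}{\sqrt n}.
\]
Here the variables $g$, one for each edge $f$ and each label of an endpoint of $f$, are independent. Each is $n^{-1/2}$ times a sum of $n$ copies of $\xi$. All moments of $g$ are nonnegative, and counting pairings gives $\E g^{2j}\ge c^jj!$ for $j\le n/2$. In particular, every term in the expansion of $\E Y_P$ is nonnegative, for every walk $P$.

\emph{Comparing walks.} Let $P$ be a walk in the given label sets, with $h$ edges of multiplicity one. Direct each of these edges to an endpoint with the larger value of $D$. Let $o_{f,x}$ be the number that belong to the array of $f$ and point to $x$.

In $\E Y_P$ keep a single term. Choose $X$ for every occurrence of a repeated edge. Choose $g_{f,x}$ for $2\lfloor o_{f,x}/2\rfloor$ of the edges counted by $o_{f,x}$, and the constant $1$ for the remaining edge if there is one. Since $o!\le4^o\lfloor o/2\rfloor!^2$,
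\[
\E Y_P\ge c^{q|E(\tau)|}\,n^{-h/2}\prod_{e:\,m_e\ge2}p^{1-m_e/2}\prod_{f,x}\sqrt{o_{f,x}!}.
\]
On the other hand, $D^o\le k^o\,o!\,e^{D/k}$. Each label $x$ occurs with at most $k$ edges $f$, and $\sum_xD_x\le4q|E(\tau)|$. Therefore
\[
\prod_{xz:\,m_{xz}=1}\sqrt{D_x+D_z}\le2^{h/2}\prod_{f,x}D_x^{o_{f,x}/2}\le(Ck)^{q|E(\tau)|}\prod_{f,x}\sqrt{o_{f,x}!}.
\]
With \eqref{eq:walk}, this gives $|\E\chi_P(G)|\le(Ck)^{q|E(\tau)|}\E Y_P$. Summing over walks,
\[
\nq{M_\tau[\chi(G)]}\le(Ck)^{|E(\tau)|/2}\nq{M_\tau[Y]}.
\]

\emph{Removing the averages.} Expand $M_\tau[Y]$ into $4^{|E(\tau)|}$ terms by linearity in each array. In one term, let $F$ be the set of edges that use $J/\sqrt n$. For a uniform permutation matrix $\Pi$ we have $X_1^fJ/n=\E_\Pi X_1^f\Pi$, and $X_1^f\Pi$ has the law of $X^f$. By Jensen's inequality, replacing $X_1^fJ/n$ by $X^f$ cannot decrease the norm. The same holds for $JX_2^f/n$. So the term has norm at most $n^{-|F|/2}\nq{M_{\tau-F}[X]}$, and Lemma~\ref{lem:iid}(i) finishes the proof.
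\end{proof}

\subsection{Deleting Edges and the Role of Floating Trees}

\begin{proposition}\label{prop:delete}
For every $F\subseteq E(\tau)$, we have $n^{-|F|/2}N_q(\tau-F)\le2^{|F|}\sqrt n^{\,t(\tau)}N_q(\tau)$.
\end{proposition}
\begin{proof}
We first show that, in any shape $\sigma$,
\begin{equation}\label{eq:oneedge}
N_q(\sigma-f)\le2\sqrt n\,N_q(\sigma)
\end{equation}
whenever $f$ has an endpoint $u$ that is a boundary vertex or lies on another edge. Index the rows of $Z^f$ by the labels of $u$. As above, replacing $Z^f$ by $Z^fJ/n=n^{-1/2}g\one^\top$ does not increase the norm. The entries $g_x$ are independent and symmetric, with $\E g_x^2=1$ and $\E g_x^4\le3+1/d\le4$. Hence $\E|g_x|\ge1/2$.

We may next replace each $g_x$ by $|g_x|$ without changing the norm. If $u$ lies on another edge, the signs are absorbed by the array of that edge, whose entries are independent and symmetric. If $u$ is a boundary vertex, the signs only multiply rows or columns of the matrix. Finally, averaging over $|g|$ replaces the array by $(\E|g_x|)J/\sqrt n$. This proves \eqref{eq:oneedge}.

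Now start from $\tau-F$ and restore the edges one component of $\tau$ at a time. Suppose the component has a boundary vertex or an edge outside $F$. By connectivity, its missing edges can be restored in an order such that \eqref{eq:oneedge} applies at each step.

Any other component $T$ that meets $F$ is floating and has all its edges in $F$. Without its edges it contributes the factor $n^{|V(T)|}$. With them it contributes an independent scalar, whose $L^{2q}$ norm is at least its $L^2$ norm $n^{|V(T)|/2}$. After the factor $n^{-|E(T)|/2}$ is included, restoring $T$ costs at most $n^{(|V(T)|-|E(T)|)/2}$. This is $\sqrt n$ if $T$ is a tree and at most $1$ otherwise.
\end{proof}

\subsection{The Separator Bound}

For completeness we bound $N_q$ by the usual count of first and last appearances \cite{JPRTX,KPX24,Xu25}.

\begin{lemma}\label{lem:separator}
$N_q(\tau)\le(2q)^{|V(\tau)|}\,n^{|U_\tau|/2q}B(\tau)$.
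\end{lemma}
\begin{proof}
A vertex of $I(\tau)$ multiplies both $N_q$ and $B$ by $n$, so assume $I(\tau)=\emptyset$. Fix the pattern of an even walk. Declare that the labels $\psi_1(U_\tau)$ also appear at times $0$ and $2q+1$. At time $r\in[2q]$, call $u$ \emph{new} if its label does not appear earlier, and \emph{final} if its label does not appear later.

Vertices of the boundary shared with time $r-1$ are not new, and vertices of the boundary shared with time $r+1$ are not final. Every edge of the walk repeats. So no vertex is both new and final, and no edge joins a new vertex to a final one. Let $S_r$ be the set of vertices that are neither. A path between the boundaries that avoids $S_r$ would lead from a final vertex to a new one, which is impossible. Thus $S_r$ is a separator.

Each label outside $\psi_1(U_\tau)$ is new once and final once, so there are $|U_\tau|+\frac12\sum_r|V(\tau)\setminus S_r|$ labels. Each appearance of an edge other than its first and last has both endpoints in $S_r$, so $\sum_e(m_e-2)\le\sum_r|E(S_r)|$. The pattern therefore contributes at most $n^{|U_\tau|}B(\tau)^{2q}$ to \eqref{eq:N}. There are at most $(2q)^{2q|V(\tau)|}$ patterns.
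\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Propositions~\ref{prop:dominate} and~\ref{prop:delete}, for all pairwise disjoint label sets,
\begin{equation}\label{eq:typed}
\nq{M_\tau[\chi(G)]}\le(Ck)^{|E(\tau)|}\sqrt n^{\,t(\tau)}N_q(\tau).
\end{equation}
By \eqref{eq:color}, $\nq{M_\tau(G)}\le(Ck)^k\sqrt n^{\,t(\tau)}N_q(\tau)$. Lemma~\ref{lem:iid}(ii) now gives \eqref{eq:main1}, and Lemma~\ref{lem:separator} gives \eqref{eq:main2}.
\end{proof}

\section{Matching Lower Bounds}

To prove Theorem~\ref{thm:tight}, we find independent signs inside $G$ by applying many disjoint switchings. A switching changes four pairs. We place three of them on auxiliary vertices that serve only one edge of the shape. A middle vertex of degree at least two then cannot use an auxiliary vertex, and this is where we need shapes to be reduced.

In this section $k$ is fixed, and $\nn\cdot$ denotes either $\nq\cdot$ or $\E\|\cdot\|$. For part (c) we use the following result.

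\begin{fact}[{\cite[Sections 1.1 and 1.2]{XFQT26}}]\label{fact:signs}
Let $\sigma$ be a fixed shape with $I(\sigma)=\emptyset$. Take label sets of size $\Theta(n)$ and arrays $\Xi$ of independent uniform signs. Then $\E\|M_\sigma[\Xi]\|=\Theta(\Gamma(\sigma))$. If $\sigma$ has no floating component, then also $(\E\|M_\sigma[\Xi]\|^r)^{1/r}=O(\Gamma(\sigma))$ for $2\le r\le C_0\log n$, where $C_0$ is any fixed constant.
\end{fact}

\subsection{Independent Signs Inside a Regular Graph}

Fix a reduced shape $\sigma$ of size at most $k$. Put $b=\lceil p^{-1/2}\rceil$, so that $1\le pb^2\le4$, and $n'=b\lfloor n/(2kb)\rfloor\ge n/4k$. Choose pairwise disjoint subsets of $[n]$ of size $n'$: a \emph{main class} $L_u$ for each vertex $u$, and an \emph{auxiliary class} $L_{u,f}$ for each edge $f$ and each endpoint $u$ of $f$. Split every class into numbered groups of size $b$.

\begin{definition}[Cells and active pairs]
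Let $f=uv$. Choose groups $I_u\subseteq L_u$ and $I_u'\subseteq L_{u,f}$ with the same number, and likewise $I_v,I_v'$. The pairs between $I_u\cup I_u'$ and $I_v\cup I_v'$ form a \emph{cell of type $f$}. A pair $ij$ with $i\in I_u$ and $j\in I_v$ is \emph{active} if the edges of $G$ in this cell are exactly $\{ij,i'j'\}$ or exactly $\{ij',i'j\}$, for some $i'\in I_u'$ and $j'\in I_v'$.
\end{definition}

Cells are pairwise disjoint, and each has at most one active pair. Exchanging the two configurations in a cell preserves all degrees and the set of active pairs. These exchanges are commuting involutions on the set of $d$-regular graphs. Conditional on the orbit of $G$, they are therefore applied independently and uniformly.

Define $W^f$ on $L_u\times L_v$ by $W^f_{ij}=(2A_{ij}-1)/\sqrt p$ if $ij$ is active, and $W^f_{ij}=0$ otherwise. Given the orbit, the nonzero entries of $W$ have independent uniform signs, and
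\begin{equation}\label{eq:orbit}
\chi(G)=\bar\chi+\frac1{2\sqrt{1-p}}\sum_{f}\ \sum_{ij\text{ active of type }f}W^f_{ij}\,\Delta_{ij}.
\end{equation}
Here $\Delta_{ij}$ equals $+1$ on $ij,i'j'$, equals $-1$ on $ij',i'j$, and vanishes elsewhere. Both $\bar\chi$ and the $\Delta_{ij}$ depend only on the orbit.

\begin{lemma}\label{lem:active}
Let $T$ be a set of pairs between main classes that lie in distinct cells, with $|T|\le\min(d/8,n^{1/200})$. Then $(cp)^{|T|}\le\Pr[\text{all pairs of }T\text{ are active}]\le(20p)^{|T|}$.
\end{lemma}
\begin{proof}
Given that all pairs of $T$ are active, they are all edges with probability $2^{-|T|}$. The upper bound follows from Lemma~\ref{lem:crude}.

For the lower bound, choose $i',j'$ for each $ij\in T$, in $b^{2|T|}$ ways. Require that the edges in each of these cells are exactly $ij,i'j'$. These events are disjoint, and we estimate each with Lemma~\ref{lem:conditional}. If $p\le1/10$, expose the $2|T|$ edges first and then the at most $4b^2|T|$ non-edges, which form a graph of maximum degree at most $2b|T|\le n^{2/3}$. Parts (ii) and (i) give probability at least $(p/4)^{2|T|}(1-2p)^{4b^2|T|}\ge(cp^2)^{|T|}$. If $p>1/10$, then $b\le4$, and part (iii) gives probability at least $c^{|T|}$. Since $pb^2\ge1$, the sum over all choices is at least $(cp)^{|T|}$.
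\end{proof}

\subsection{Isolating One Shape}

\begin{lemma}\label{lem:isolate}
Let $M$ be as in Theorem~\ref{thm:tight}. Among its shapes, let $\sigma$ maximize $(|E(\sigma)|,|V(\sigma)|)$ lexicographically, and build $W$ from $\sigma$. Then $|\lambda_\sigma|\nn{M_\sigma[W]}\le2^k\nn M$.
\end{lemma}
\begin{proof}
For $\eta\in\{\pm1\}^{E(\sigma)}$, let $M^\eta$ be obtained from $M$ by replacing each $W^f$ by $\eta_fW^f$ in \eqref{eq:orbit}. It has the same law as $M$. Hence the average $M^*=\E_\eta\bigl[M^\eta\prod_f\eta_f\bigr]$ satisfies $\nn{M^*}\le\nn M$. Restrict $M^*$ to the rows in $\prod_{u\in U_\sigma}L_u$ and the columns in $\prod_{u\in V_\sigma}L_u$. This does not increase the norm.

Consider a term of $M^\eta$ given by a shape $\sigma'$ and an injection $\psi$. It is a product of $|E(\sigma')|\le|E(\sigma)|$ factors, each affine in at most one $\eta_f$. It survives the averaging only if $|E(\sigma')|=|E(\sigma)|$ and $\psi$ sends exactly one edge into a cell of each type. In that case only the second summand of \eqref{eq:orbit} remains in each factor.

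An auxiliary class meets cells of only one type. So a middle vertex of $\sigma'$, which has degree at least two, is sent to a main class. The same is true of boundary vertices, by our restriction. Recording the class of each vertex gives a homomorphism $\phi:\sigma'\to\sigma$ that preserves both boundary tuples and is bijective on edges. It is onto, because $I(\sigma)=\emptyset$. The choice of $\sigma$ gives $|V(\sigma')|\le|V(\sigma)|$, so $\phi$ is an isomorphism and $\sigma'=\sigma$.

Every automorphism $\phi$ gives the same contribution, and $\Delta_{ij}=+1$ on the pair $ij$. The restricted matrix thus equals
\[
\lambda_\sigma\,|\mathrm{Aut}(\sigma)|\,\bigl(2\sqrt{1-p}\bigr)^{-|E(\sigma)|}M_\sigma[W].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
Let $\sigma$ be reduced and of size at most $k$. Under the hypotheses of parts (a), (b) and (c) of Theorem~\ref{thm:tight}, respectively,
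\[
\nq{M_\sigma[W]}\ge c_kN_q(\sigma),\qquad\nq{M_\sigma[W]}\ge c_kB(\sigma),\qquad\E\|M_\sigma[W]\|\ge c_{k,\eps}\Gamma(\sigma).
\]
\end{lemma}
\begin{proof}
(a) Averaging over the signs gives
\[
\nq{M_\sigma[W]}^{2q}=\sum_{P\text{ even}}p^{-q|E(\sigma)|}\Pr[\text{all pairs of }E(P)\text{ are active}].
\]
Keep the walks in which distinct labels lie in distinct groups. Their edges lie in distinct cells, and $|E(P)|\le kq\le d/8$. By Lemma~\ref{lem:active}, each contributes at least $c^{kq}\prod_ep^{1-m_e/2}$. A pattern with $\ell$ labels has at least $(n'-2qb)^\ell\ge(n/8k)^\ell$ such realizations. Compare with \eqref{eq:N}.

(b) Let $S$ attain $B(\sigma)$, and fix a label $x_u\in L_u$ for each $u\in S$. Let $M'$ be the part of $M_\sigma[W]$ with $\psi(u)=x_u$ for all $u\in S$. We obtain $M'$ by operations that do not increase the norm. For a boundary vertex $u\in S$, discard the other rows or columns. For a middle vertex $u\in S$, pick an edge $f$ at $u$ and average over the signs of the entries of $W^f$ whose label at $u$ is not $x_u$.

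No component of $\sigma-S$ meets both boundaries. Hence $M'$ is an outer product of two vectors, and all its Schatten norms equal $\|M'\|_F$. Distinct maps $\psi$ that contribute to the same entry carry distinct sign monomials. So Lemma~\ref{lem:active} gives
\[
\E\|M'\|_F^2=\sum_\psi p^{-|E(\sigma)|}\Pr[\text{all pairs of }\psi(E(\sigma))\text{ are active}]\ge c_kn^{|V(\sigma)\setminus S|}.
\]
Moreover, $M'$ vanishes unless the $|E(S)|$ fixed pairs are all active, an event of probability at most $(20p)^{|E(S)|}$. By H\"older's inequality,
\[
\nq{M'}^2\ge c_kn^{|V(\sigma)\setminus S|}(20p)^{-|E(S)|(1-1/q)}\ge c_kB(\sigma)^2,
\]
where the last step uses $p^{1/q}\ge n^{-1/q}\ge1/e$.

(c) The arrays $W$ have the same law as $p^{-1/2}\,\Xi$ restricted to the active pairs, with $\Xi$ independent of $G$. We may permute vertices within a group, or renumber the groups of $L_u$ and all the $L_{u,f}$ together, without changing the law of $G$ or the system of cells. So the probability $\pi$ that all pairs of $\psi(E(\sigma))$ are active does not depend on $\psi$. By Lemma~\ref{lem:active}, $\pi\ge c_{k,\eps}$. Averaging over $G$ gives $\E\|M_\sigma[W]\|\ge\pi\,\E\|M_\sigma[\Xi]\|$. Apply Fact~\ref{fact:signs}.
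\end{proof}

\subsection{Proof of the Tight Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
In cases (a), (b), (c), let $\gamma_\sigma$ be $N_q(\sigma)$, $B(\sigma)$, $\Gamma(\sigma)$, respectively. Let $\nn\cdot$ be the norm in the corresponding statement. We claim that every reduced $\sigma$ of size at most $k$ satisfies
\begin{equation}\label{eq:twosided}
\nn{M_\sigma(G)}\le\Lambda\gamma_\sigma,\qquad\nn{M_\sigma[W]}\ge\gamma_\sigma/\Lambda,
\end{equation}
with $\Lambda=C_k$, $C_kq^k$, $C_{k,\eps}$, respectively. The second inequality is Lemma~\ref{lem:W}. In cases (a) and (b), the first follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:iid}(ii), since $t(\sigma)=0$.

In case (c), by \eqref{eq:color} it suffices to bound $\E\|M_\sigma[\chi(G)]\|$ for disjoint label sets. This matrix is the product of the scalars $M_T[\chi(G)]$, one for each floating component $T$, and the matrix $M_{\sigma_0}[\chi(G)]$ of the remaining shape $\sigma_0$. Take $q=\lceil\log n\rceil$. H\"older's inequality and \eqref{eq:typed} give
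\[
\E\|M_\sigma[\chi(G)]\|\le C_kN_q(\sigma_0)\prod_TN_k(T).
\]
Since $p\ge\eps$, Lemma~\ref{lem:separator} gives $N_k(T)\le C_{k,\eps}n^{|V(T)|/2}$. Also, \eqref{eq:N} gives $N_q(\sigma_0)\le\eps^{-k/2}\nq{M_{\sigma_0}[\Xi]}$. This matrix has rank at most $n^k$, so Fact~\ref{fact:signs} bounds the last norm by $C_k\Gamma(\sigma_0)$. Finally, $\Gamma(\sigma)=\Gamma(\sigma_0)\prod_Tn^{|V(T)|/2}$. This proves \eqref{eq:twosided}.

The number of shapes in $M$ is bounded in terms of $k$. The upper bounds of the theorem therefore follow from \eqref{eq:twosided} and the triangle inequality.

For the lower bounds, list the shapes $\sigma_1,\sigma_2,\dots$ in decreasing lexicographic order of $(|E|,|V|)$, and let $M^{(j)}=\sum_{i\ge j}\lambda_{\sigma_i}M_{\sigma_i}(G)$. Lemma~\ref{lem:isolate} and \eqref{eq:twosided} give
\[
|\lambda_{\sigma_j}|\gamma_{\sigma_j}\le2^k\Lambda\nn{M^{(j)}},\qquad\text{and hence}\qquad\nn{M^{(j+1)}}\le(1+2^k\Lambda^2)\nn{M^{(j)}}.
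\]
By induction, $\max_\sigma|\lambda_\sigma|\gamma_\sigma\le(2\Lambda)^{C_k}\nn M$. In case (a), Lemma~\ref{lem:iid}(ii) replaces $N_q(\sigma)$ by $\nq{M_\sigma(G')}$.
\end{proof}

\appendix
\section{Deferred Switching Estimates}\label{app}

The first lemma collects estimates of a standard kind (compare \cite{MW90,CGJ18}), in the form that we need. We write $N(i)$ for the neighborhood of $i$ in $G$.

\begin{lemma}[Conditional edge probabilities]\label{lem:conditional}
Let $R,R'$ be disjoint sets of pairs, and let $ij\notin R\cup R'$. Let $\cE$ be the event that $G$ contains all pairs of $R$ and none of $R'$.
\begin{enumerate}
\item[(i)] Suppose $p\le1/10$, $|R|\le n^{2/3}$, $R'$ has maximum degree at most $n^{2/3}$, and $\Pr[\cE]>0$. Then $\Pr[ij\in G\mid\cE]\le2p$.
\item[(ii)] Suppose $p\le1/10$, $d\ge4$, $|R|\le d/4$ and $R'=\emptyset$. Then $\Pr[\cE]>0$ and $\Pr[ij\in G\mid\cE]\ge p/4$.
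\item[(iii)] Suppose $p\ge n^{-1/50}$ and $|R|+|R'|\le\sqrt n$. Then $\Pr[\cE]>0$ and $|\Pr[ij\in G\mid\cE]-p|\le n^{-1/5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cE_1$ and $\cE_0$ be the sets of graphs in $\cE$ that do and do not contain $ij$.

(i) For $G\in\cE_1$, choose an oriented edge $(x,z)$ outside $R$ such that $x\ne i$, $z\ne j$, and $ix,jz\notin G\cup R'$. There are at least $nd-2|R|-2d(d+n^{2/3}+1)\ge0.7nd$ choices. Replacing $ij,xz$ by $ix,jz$ gives a graph in $\cE_0$, and each such graph arises in at most $d^2$ ways. Thus $|\cE_1|\le2p|\cE_0|$.

(ii) For $G\in\cE_0$, choose distinct $x\in N(i)$ and $z\in N(j)$ with $ix,jz\notin R$, in at least $3d^2/8$ ways. Then choose an oriented edge $(x',z')$ outside $R$ that avoids $i,j,x,z$ and has $xx',zz'\notin G$, in at least $nd-2|R|-8d-2d^2\ge0.7nd$ ways. Replacing $ix,jz,x'z'$ by $ij,xx',zz'$ gives a graph in $\cE_1$, and each such graph arises in at most $(nd)^2$ ways. Thus $|\cE_1|\ge0.26p|\cE_0|$, which gives the bound. Positivity follows by induction on $|R|$.

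(iii) Call a graph \emph{good} if $\sum_{x\in Q,\,z\in Q'}A_{xz}$ is within $n^{7/4}$ of $p|Q||Q'|$ for all $Q,Q'\subseteq[n]$. By Hoeffding's inequality and a union bound, $G(n,d/(n-1))$ fails to be good with probability at most $e^{-cn^{3/2}}$.

That random graph is $d$-regular with probability at least $n^{-n-2}$. Indeed, $nd/2$ is its most likely number of edges, there are at most $n^n$ degree sequences, and the regular sequence has the most realizations among those with sum $nd$. To see the last point, suppose $\deg u\ge\deg v+2$, and fix everything except the way in which the vertices adjacent to exactly one of $u,v$ are divided between them. The number of divisions is a binomial coefficient, and it does not decrease when one unit of degree moves from $u$ to $v$. We conclude that $G$ is good with probability at least $1-e^{-n^{1.4}}$.

Now induct on $|R|+|R'|$. By the induction hypothesis, $\Pr[\cE]\ge(p/2)^{\sqrt n}\ge e^{-n}$. So graphs that are not good have conditional probability at most $e^{-n}$. Count the switchings between $\{ij,xz\}$ and $\{ix,jz\}$ that avoid $R\cup R'$; this condition excludes $O(n^{3/2})$ choices of $(x,z)$. A good graph in $\cE_1$ has $p(1-p)^2n^2+O(n^{7/4})$ such switchings, and a good graph in $\cE_0$ has $p^2(1-p)n^2+O(n^{7/4})$. With $\pi=\Pr[ij\in G\mid\cE]$, double counting gives
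\[
\pi\,p(1-p)^2=(1-\pi)\,p^2(1-p)+O(n^{-1/4}).
\]
Hence $|\pi-p|=O(n^{-1/4}/p)\le n^{-1/5}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
The bound $\mu(R,\emptyset)\le10^{|R|}$ is trivial for $p\ge1/10$, and otherwise follows from Lemma~\ref{lem:conditional}(i). For the second bound, take a state of size at most $s\le n^{1/20}$ with $H\ne\emptyset$. Note that every $\theta_e$ is at least $11/\sqrt d$.

If $p\le n^{-1/50}$, then $|y_e|\le a_e+1$ gives $|\mu|\le10^{|R|}11^{|H|}$. Hence $|\mu|/w\le d^{s/2}\le n^{0.49s}$.

Now let $p>n^{-1/50}$ and $m=\lfloor\sqrt n/3\rfloor$. For each $e=ij\in H$ choose $m$ ordered pairs $(x,z)$. Make all these vertices distinct, over all $e$, and not covered by $R\cup H$. Call the triple of pairs $(ix,xz,zj)$ a \emph{slot} of $e$. It is \emph{on} if its edge indicators are $(1,0,1)$, \emph{off} if they are $(0,1,0)$, and \emph{dead} otherwise. Regard $e$ itself as one more slot, which is on if $e\in G$ and off otherwise. Turning one slot of $e$ on and another off preserves all degrees.

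Condition on which slots are dead, on all pairs outside the live slots, and on the number of slots of each $e$ that are on. The sets of slots that are on are then uniform and independent for different $e$. Thus the $A_e$ with $e\in H$ are conditionally independent, and the conditional mean $\beta_e$ of $A_e$ is the fraction of live slots of $e$ that are on. The pairs of $R$ are fixed by the conditioning, so
\[
|\mu(R,H)|\le p^{-|R|}\,\E\prod_{e\in H}|\beta_e/p-1|.
\]
Expose the $m$ triples of a given $e$ in order. By Lemma~\ref{lem:conditional}(iii), whatever the earlier outcomes, each is on with probability $p^2(1-p)+O(n^{-1/5})$ and off with probability $p(1-p)^2+O(n^{-1/5})$. By Azuma's inequality, the observed frequencies obey the same estimates, except with probability $e^{-n^{1/11}}$. When they do, $|\beta_e/p-1|=O(n^{-1/5}/p^2)\le n^{-1/7}$. In all cases $|\beta_e/p-1|\le1/p$. Since $|H|\le n^{1/20}$,
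\[
|\mu(R,H)|\le p^{-|R|}\Bigl(n^{-|H|/7}+|H|\,p^{-|H|}e^{-n^{1/11}}\Bigr)\le2n^{|R|/50-|H|/7}.
\]
Dividing by $w\ge(11/\sqrt n)^{|H|}$ gives $|\mu|/w\le n^{0.49s}$.
\end{proof}

\end{document}
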